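\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\newcommand\hdim{\dim_{\mathrm H}}

\begin{document}

\title[Sets exactly approximated by irrational rotations]{Hausdorff dimension and measure of the sets exactly approximated by irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irrational $\theta$ and a non-increasing function $\varphi$, Kim, Rams and Wang computed the Hausdorff dimension of the set $E_\varphi(\theta)$ of points $y$ with $\|n\theta-y\|<\varphi(n)$ infinitely often. We split this set according to the value $\alpha$ of $\liminf\|n\theta-y\|/\varphi(n)$, and give a dimension formula and a zero--infinity law for the Hausdorff measure of every part. We assume only that the terms of the Fuchs--Kim series tend to zero, which holds whenever $E_\varphi(\theta)$ is Lebesgue null. The formula of Kim, Rams and Wang is the case $\alpha=0$. The dimension can be any non-increasing left-continuous function of $\alpha$. For every matrix with a dense orbit, we also prove that a null approximable set has the same Hausdorff measures as its exactly approximable part, provided that exactness refers to rescaling both the error and the denominator.
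\end{abstract}

\keywords{Inhomogeneous Diophantine approximation; Exact approximation; Irrational rotation; Hausdorff measure.}
\subjclass[2020]{Primary 11K55, Secondary 11J83, 28A78}

\maketitle

\section{Introduction}

Fix an irrational number $\theta$, with convergents $p_k/q_k$, and a non-increasing function $\varphi:\N\to(0,\infty)$ tending to zero. Write $\|\cdot\|$ for the distance to $\Z$, $\lambda$ for Lebesgue measure on $\T=\mathbb R/\Z$, and $\eta_k=\|q_k\theta\|$. We study the set
$$E_\varphi(\theta)=\{y\in\T:\|n\theta-y\|<\varphi(n)\text{ for infinitely many }n\in\N\}.$$
When $\varphi(n)=n^{-\gamma}$ with $\gamma\ge1$, its Hausdorff dimension is $1/\gamma$, by Bugeaud \cite{Bu} and by Schmeling and Troubetzkoy \cite{ST}. For other functions the arithmetic of $\theta$ matters. Fuchs and Kim \cite{FK} proved that $\lambda(E_\varphi(\theta))$ is $0$ or $1$ according as
\begin{equation}\label{FK}
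\sum_k\sigma_k,\qquad \sigma_k=\sum_{n=q_k}^{q_{k+1}-1}\min\{\varphi(n),\eta_k\},
\end{equation}
converges or diverges. Kim, Rams and Wang \cite{KRW} showed that $\hdim E_\varphi(\theta)$ is the infimum of those $s\in(0,1)$ for which
\begin{equation}\label{KRW}
\sum_k\ \min_{q_k\le M<q_{k+1}}\bigg[q_k\Big(\varphi(q_k)+\frac{M-q_k}{q_k}\eta_k\Big)^s+\sum_{n=M+1}^{q_{k+1}-1}\varphi(n)^s\bigg]<\infty.
\end{equation}
Here and below such an infimum is $1$ if there is no such $s$. See \cite{HHL} for a recent survey, and Kim and Neckrasov \cite{KN1,KN2} for related results on matrices.

A point of $E_\varphi(\theta)$ may be approximated much better than $\varphi$ requires. To record the precise rate, put
$$E_\varphi(\theta,\alpha)=\Big\{y\in E_\varphi(\theta):\liminf_{n\to\infty}\frac{\|n\theta-y\|}{\varphi(n)}=\alpha\Big\},\qquad 0\le\alpha\le1.$$
These sets partition $E_\varphi(\theta)$. The last of them, $E_\varphi(\theta,1)=E_\varphi(\theta)\setminus\bigcup_{c<1}E_{c\varphi}(\theta)$, is the set of \emph{exactly approximable} points. For approximation by rationals with a monotone error $o(q^{-2})$, exactness costs no dimension, by Bugeaud \cite{Bu2} and Bugeaud and Moreira \cite{BM}. Results of the same kind hold for well-distributed systems of points \cite{BGN}, for vectors \cite{BS}, and for matrices with a fixed shift \cite{HLW}. For rotations the answer turns out to be different.

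By a \emph{dimension function} we mean a continuous non-decreasing $f$ with $f(0)=0$ such that $f(r)/r$ is positive and non-increasing. Such a function is subadditive. Its Hausdorff measure is denoted by $\HH^f$. For $0\le c\le1$, let $n_k(c)$ be the largest integer $n\in[q_k,q_{k+1})$ with $2c\varphi(n)>\eta_k$, and let $n_k(c)=q_k$ if there is none. Define
$$S_k(f,c)=\min_{n_k(c)\le M<q_{k+1}}\bigg[q_kf\Big(\varphi(q_k)+\frac{M-n_k(c)}{q_k}\eta_k\Big)+\sum_{n=M+1}^{q_{k+1}-1}f(\varphi(n))\bigg],$$
which is non-increasing in $c$. We also need the measure left uncovered at time $q_k$,
$$P_k(c)=\lambda\{y:\|n\theta-y\|\ge c\varphi(n)\text{ for all }n_0\le n<q_k\}.$$
Here $n_0$ is a fixed large integer. When $\sigma_k\to0$, its choice affects $P_k(c)$ only by a bounded factor.

\begin{theorem}\label{thm}
Suppose that $\sigma_k\to0$, and let $0\le\alpha\le1$.

\textup{(a)} We have
$$\hdim E_\varphi(\theta,\alpha)=\lim_{c\uparrow1}\ \inf\Big\{0<s<1:\sum_kS_k(r^s,c\alpha)<\infty\Big\}.$$

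\textup{(b)} Let $f$ be a dimension function such that, for every $0<c<1$,
\begin{equation}\label{mono}
P_k(c\alpha)\,q_kf(1/q_k)\ \text{ is comparable to an increasing unbounded sequence.}
\end{equation}
Then
$$\HH^f(E_\varphi(\theta,\alpha))=\begin{cases}\infty&\text{if }\sum_kP_k(c\alpha)S_k(f,c\alpha)=\infty\text{ for every }0<c<1,\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

At $\alpha=0$ the series in (a) is \eqref{KRW}. For $\alpha>0$ the dimension may be smaller. We shall see that it can be any non-increasing left-continuous function of $\alpha$. In particular, $E_\varphi(\theta)$ can have dimension $1$ while its exactly approximable part has dimension $0$.

If $E_\varphi(\theta)$ is Lebesgue null, then $\sigma_k\to0$ and $P_k\asymp1$. The weights then disappear from (b), and \eqref{mono} says only that $f(r)/r\to\infty$ as $r\to0$. Thus the null case is settled for all $\theta$, $\varphi$, $\alpha$ and $f$. The theorem also covers many sets of full measure, for instance every $\varphi$ with $n\varphi(n)\to0$. There \eqref{mono} excludes some dimension functions, but it always holds for $f(r)=r^s$ with $0<s<1$. The hypothesis $\sigma_k\to0$ cannot be removed (Example~\ref{ex}).

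The loss of dimension is caused by sudden drops of $\varphi$. It disappears, in all dimensions, when the denominator is rescaled together with the error. Let $A$ be a real $d\times m$ matrix. Using supremum norms, let $E_\varphi(A)$ be the set of $y\in\T^d$ with $\|Aq-y\|<\varphi(|q|)$ for infinitely many $q\in\Z^m\setminus\{0\}$. With the rescaling used in \cite{KN2}, put
$$\varphi_c(n)=c\varphi(\lceil n/c\rceil),\qquad X_\varphi(A)=E_\varphi(A)\setminus\bigcup_{0<c<1}E_{\varphi_c}(A).$$
If $n^\gamma\varphi(n)$ is non-decreasing for some $\gamma$, then $(c^{1+\gamma}-o(1))\varphi\le\varphi_c\le c\varphi$, so $X_\varphi(A)$ is the usual exactly approximable set.

\begin{theorem}\label{thm2}
Suppose that $A\Z^m$ is dense in $\T^d$ and that $E_\varphi(A)$ is Lebesgue null. Let $f$ be continuous and non-decreasing, with $f(0)=0$ and $f(r)/r^d$ non-increasing. Then
$$\HH^f(X_\varphi(A))=\HH^f(E_\varphi(A))\in\{0,\infty\}.$$
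In particular the two sets have the same Hausdorff dimension.
\end{theorem}

Section~\ref{sec:unc} studies the uncovered set. Theorem~\ref{thm} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm2} in Section~\ref{sec:mat}. In Section~\ref{sec:spec} we recover the theorem of \cite{KRW} and describe how the dimension depends on $\alpha$.

\section{The uncovered set}\label{sec:unc}

In this section and the next we assume that $\sigma_k\to0$. Recall that, for $k\ge1$,
$$q_k\theta-p_k=(-1)^k\eta_k,\qquad \frac1{2q_{k+1}}<\eta_k<\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k.$$
Any $q_k$ consecutive points of the orbit cut the circle into gaps of lengths between $\eta_{k-1}$ and $2/q_k$. Hence an interval $I$ contains $\ll q_k|I|+1$ of these points, and it contains $\gg q_k|I|$ of them if $|I|\ge4/q_k$.

Let $B_n(c)$ be the open ball $B(n\theta,c\varphi(n))$, and put $B_n=B_n(1)$. Set
$$\rho_k=\varphi(\lceil q_k/2\rceil),\qquad \eps_k=\sigma_k+q_k\rho_k,\qquad E_k=\bigcup_{q_k/2\le n<q_{k+1}}B_n.$$

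\begin{lemma}\label{lem:E}
For every $0<\delta<1$ we have $q_k\varphi(\lceil\delta q_k\rceil)\to0$. In particular $\eps_k\to0$. For large $k$ and every interval $I$, the set $I\cap E_k$ has $\ll q_{k+1}|I|+1$ components and measure $\ll\eps_k(|I|+1/q_k)$.
\end{lemma}

\begin{proof}
The integers in $[\delta q_k/2,\delta q_k]$ lie in a bounded number of blocks $[q_j,q_{j+1})$ with $j<k$. Each contributes at least $\min\{\varphi(\lceil\delta q_k\rceil),\eta_{k-1}\}$ to the corresponding $\sigma_j$. Since $q_k\eta_{k-1}>1/2$, the first assertion follows. The bound on components holds because the centers are $\eta_k$-separated.

As in \cite{KRW}, group the balls of $E_k$ by the residue $i$ of $n$ modulo $q_k$. The centers in one group are $i\theta+(-1)^ku\eta_k$, and the group lies within $2/q_k$ of $i\theta$. Its measure is at most
$$4\rho_k+\sum_{u\ge2,\ i+uq_k<q_{k+1}}\min\{2\varphi(i+uq_k),\eta_k\}\le4\rho_k+2\sigma_k/q_k.$$
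Finally, $I$ meets $\ll q_k|I|+1$ groups.
\end{proof}

For $0\le c\le1$ let
$$K_c(j,k)=\T\setminus\bigcup_{q_j/2\le n<q_k/2}B_n(c),\qquad P_c(j,k)=\lambda(K_c(j,k)).$$
We omit $c$ when it is fixed. An \emph{interval of rank $k$} is a closed interval of length $1/(20q_k)$. The next lemma says that the uncovered set is spread evenly, even when its measure tends to zero. The downward induction in its proof is in the spirit of Peres and Schlag \cite{PS}.

\begin{lemma}\label{lem:K}
Let $0<\delta\le1$ and let $j$ be large enough in terms of $\delta$. Let $I$ be $\T$ or a closed interval with $|I|\ge\delta/q_j$, and let $k\ge j$.
\begin{enumerate}
\item[(i)] The set $I\cap K(j,k)$ has $\ll_\delta q_k\lambda(I\cap K(j,k))$ components. If $k$ is large, or if $I=\T$, at least half of it can be filled with non-overlapping intervals of rank $k$. Moreover $P(j,k+1)\ge(1-O(\eps_k))P(j,k)$.
\item[(ii)] $\lambda(I\cap K(j,k))\asymp_\delta|I|P(j,k)$.
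\item[(iii)] $P(j,l)\asymp P(j,k)P(k,l)$ for $l\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I\cap K(j,k)$ have measure $L_k$ and $C_k$ components, and put $D_k=C_k/(q_kL_k)$. A component of length $x$ contains at most $2q_lx+1$ points $n\theta$ with $n<q_l$. Together with Lemma~\ref{lem:E} this gives
$$C_l\le2C_k+2q_lL_k\quad(l\ge k),\qquad L_k-L_{k+1}\ll\eps_k(1+D_k)L_k.$$
We have $D_j\le1/\delta$. Suppose that $D_k\le8/\delta$ for $j\le k<l$. As $j$ is large, $L_l\ge L_k/2$ for $k=\max\{j,l-6\}$. Hence $D_l\le4/\delta+4$ if $l\le j+6$, and $D_l\le D_{l-6}/2+4$ otherwise. By induction $D_k\le8/\delta$ for all $k$, and $\limsup D_k\le8$. When $D_k\le10$, intervals of rank $k$ fill all of the set except a measure of at most $C_k/(20q_k)\le L_k/2$. For $I=\T$ we may take $\delta=1$.

(ii) Since $\varphi$ is monotone, $K(h,k)+i\theta\subset K(h+4,k)$ for $0\le i<q_h$. Averaging over $i$, we obtain for every interval $H$
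\begin{align}
\lambda(H\cap K(h,k))&\ll(|H|+1/q_h)P(h+4,k),\label{av1}\\
\lambda(H\cap K(h+4,k))&\gg|H|P(h,k)\qquad\text{if }|H|\ge4/q_h.\label{av2}
\end{align}
Apply \eqref{av1} to the components of $H\cap E_l$. By Lemma~\ref{lem:E}, for every $g\ge1$,
\begin{equation}\label{av3}
\lambda(H\cap E_l\cap K(l+g,k))\ll(\eps_l+2^{-g/2})(|H|+1/q_l)P(l+g+4,k).
\end{equation}
We claim that $P(l+1,k)\le2^{1/4}P(l,k)$ for all large $l$ and all $k$. This is trivial for $l\ge k$. If it holds for all indices above $l$, then \eqref{av3} with $H=\T$ gives
$$P(l+1,k)-P(l,k)\ll(\eps_l+2^{-g/2})2^{g/4}P(l+1,k).$$
Fixing a large $g$ and then a large lower bound for $l$, we get the claim by downward induction. The claim and \eqref{av1} give the upper bound in (ii).

For the lower bound take $h=j+O_\delta(1)$ with $|I|\ge4/q_h$. By \eqref{av2}, the set $I\cap K(h+4,k)$ has measure $\gg|I|P(j,k)$. It remains to remove $E_l$ for $j\le l<h+4$. If $g\ge h+4-j$, then by \eqref{av3} and the claim each of these removes a measure
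$$\ll_\delta(\eps_l+2^{-g/2})2^{g/4}|I|P(j,k).$$
This is negligible if first $g$ and then $j$ is large.

(iii) We have $K(j,l)=K(j,k)\cap K(k,l)$. By (i), the set $K(j,k)$ is covered by $\ll q_kP(j,k)$ intervals of rank $k$ and contains $\gg q_kP(j,k)$ non-overlapping ones. Apply (ii) to each of them.
\end{proof}

It follows that $P_k(c)\asymp P_c(j,k)$ for every fixed large $j$, and that $P_c(j,k+1)/P_c(j,k)\to1$. In particular $P_k(c)=q_k^{-o(1)}$, and \eqref{mono} holds for $f(r)=r^s$ with $0<s<1$.

\section{Proof of the main theorem}\label{sec:proof}

We prove (b) and then deduce (a). For the upper bound we take the cover of \cite{KRW} and delete the part where the smaller balls overlap.

\begin{proof}[Proof of the upper bound]
Suppose that $\sum_kP_k(c)S_k(f,c)<\infty$ for some $0\le c<1$. We show that $\HH^f(E_\varphi(\theta)\setminus E_{c\varphi}(\theta))=0$, where $E_0(\theta)=\emptyset$. Applied with $c\alpha$ in place of $c$, this is what we need. It suffices to treat $E_\varphi(\theta)\cap K$, where $K=\bigcap_kK_c(j,k)$ and $j$ is large.

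Group the balls $B_n$, $q_k\le n<q_{k+1}$, by residues modulo $q_k$. By Lemma~\ref{lem:K}(i), only $\ll q_kP_k(c)$ groups meet $K$. Let $M$ attain the minimum in $S_k(f,c)$. We cover the part of $K$ in one group as follows.

The centers with $n\le n_k(c)$ span an arc which is at most a point or is covered by the balls $B_n(c)$. So the corresponding balls meet $K$ only within $\varphi(q_k)$ of the two ends of this arc. The balls with $n_k(c)<n\le M$ lie in one interval of length $2\varphi(q_k)+(M-n_k(c))\eta_k/q_k$. The balls with $n>M$ cover themselves. By monotonicity, the sum of $f(\varphi(n))$ over these last balls is at most $f(\varphi(q_k))+q_k^{-1}\sum_{M<n<q_{k+1}}f(\varphi(n))$.

Thus each group costs $\ll S_k(f,c)/q_k$, and the whole block costs $\ll P_k(c)S_k(f,c)$. Summing over large $k$ finishes the proof.
\end{proof}

For the lower bound we first take $\alpha=1$. We assume \eqref{mono} and the slightly weaker divergence condition
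\begin{equation}\label{div}
\sum_kP_k(c)S_k^*(c)=\infty\ \text{ for all }0<c<1,\qquad S_k^*(c)=S_k(f,c)+q_kf(\rho_k).
\end{equation}
Fix $0<c<1$ and put $b=(1+c)/2$. Implied constants may now depend on $c$.

The first observation is that one side of each ball stays clear of later balls for a long time. For large $n$ define $l=l(n)$ by $\eta_{l-1}\le8\varphi(n)<\eta_{l-2}$, and put
$$R_n=n\theta+(-1)^l\,[c\varphi(n),b\varphi(n)]\subset B_n\setminus B_n(c).$$

\begin{lemma}\label{lem:shell}
We have $|R_n|\ge(b-c)/(16q_l)$, and $R_n$ misses $B_{n'}(c)$ whenever $n<n'<q_l/2$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Suppose that $B_{n+h}(c)$ meets $R_n$, with $h>0$. Since $\varphi(n+h)\le\varphi(n)$, we have $h\theta-p=(-1)^lx$ with $p\in\Z$ and $0<x<2\varphi(n)$. The number
$$q_{l-1}(h\theta-p)-h(q_{l-1}\theta-p_{l-1})=(-1)^l(q_{l-1}x+h\eta_{l-1})$$
is a non-zero integer, and $q_{l-1}x<1/4$. Hence $h>3/(4\eta_{l-1})>q_l/2$.
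\end{proof}

Next we select intervals $R_n$ which avoid the earlier balls of their own block.

\begin{lemma}\label{lem:cell}
For every large $k$ there is a set $\mathcal I_k$ of at least $q_k/5$ consecutive integers in $[q_k/4,q_k)$, and for each $i\in\mathcal I_k$ a set of integers $\mathcal N_i\subset[i,q_{k+1})$, with the following properties.
\begin{enumerate}
\item[(i)] If $n\in\mathcal N_i$, then $B_n\subset B(i\theta,\eta_{k-1}/4)$, and $R_n$ misses $B_{n'}(c)$ for $n'=i$ and for $q_k\le n'\le n$.
\item[(ii)] The intervals $R_n$, $n\in\mathcal N_i$, do not overlap. Their union carries a measure of total mass $\gg S_k^*(b)/q_k$ which gives every interval $H$ mass at most $f(|H|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_k$, $\eta=\eta_k$, $N=n_k(b)$ and $S=S_k(f,b)$. Let $\Lambda\ge200$ be a large constant. If $S\le\Lambda qf(\rho_k)$, take for $\mathcal I_k$ the integers in $[q/4,q/2]$, let $\mathcal N_i=\{i\}$, and spread the mass $f(|R_i|)\gg f(\rho_k)$ uniformly over $R_i$. The inclusion in (i) follows from Lemma~\ref{lem:E}.

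Suppose now that $S>\Lambda qf(\rho_k)$. The choice $M=N$ shows that $S\le q_{k+1}f(\rho_k)$, so $q_{k+1}>200q$. Either $N=q$ or $\varphi(N)>\eta/2$, so Lemma~\ref{lem:E} gives $N\le q_{k+1}/200$. Put $U=\lfloor q_{k+1}/(16q)\rfloor$. Then $U\eta<\eta_{k-1}/8$ and $q_{k+1}\le32Uq$. Take for $\mathcal I_k$ the integers in $[q/2,q)$. Given $i\in\mathcal I_k$, let $u_0$ be the largest $u$ with $i+uq\le N$, so that $0\le u_0<U/4$. Set
$$\mathcal N_i=\{i+uq:\ u_0<u\le U,\ (u-u_0)\eta\ge2\rho_k\}.$$

We check (i). Every ball $B_{i'+uq}$ with $0\le i'<q$ and $1\le u\le U$ lies in $B(i'\theta,\eta_{k-1}/4)$, and these neighborhoods are disjoint for distinct $i'$. In the residue class of $i$, the balls with $u\le u_0$ have radius at most $\rho_k$, and are avoided because of the last condition in $\mathcal N_i$. For $u>u_0$ the balls $B_{i+uq}(b)$ have radius at most $\eta/2$, so they are disjoint.

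For (ii) we use Frostman's lemma \cite[Lemma 3.1.1]{BP}: if every cover of a compact set by intervals $H$ has cost $\sum f(|H|)\ge a$, then the set carries a measure $\nu$ of mass $\gg a$ with $\nu(H)\le f(|H|)$ for all $H$. So take a cover of the $R_n$, $n\in\mathcal N_i$. After adding one interval of length $6\rho_k$, it covers $R_{i+uq}$ for all $u_0<u\le U$. Suppose that exactly $v$ of these meet a covering interval of length at least $\eta$. An interval of length $x\ge\eta$ meets at most $3x/\eta$ of them, and a shorter one meets at most two. By subadditivity and monotonicity, the cost of the enlarged cover is
$$\gg\Sigma:=f(v\eta)+\sum_{u_0+v<u\le U}f(\varphi(i+uq)).$$
If $v\ge U/4$, the choice $M=q_{k+1}-1$ gives $S/q\le f(\rho_k)+128\Sigma$. If $v<U/4$, the choice $M=N+vq$ gives
$$S/q\le2f(\rho_k)+f(v\eta)+\sum_{u_0+v<u\le32U}f(\varphi(i+uq))\le2f(\rho_k)+64\Sigma.$$
For large $\Lambda$ the terms $f(\rho_k)$ are negligible, and the original cover has cost $\gg S/q\gg S_k^*(b)/q$.
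\end{proof}

We now superpose many blocks, as in the proof of the mass transference principle \cite{BV}.

\begin{proposition}\label{prop:step}
There is a constant $C=C(c)$ with the following property. Let $j$ be large and let $J$ be an interval of rank $j$. For every large $j'$ there is a probability measure $\nu$, carried by finitely many non-overlapping intervals of rank $j'$ contained in
$$J\cap K_c(j,j')\cap\bigcup_{n\ge q_j}B_n,$$
such that $\nu(H)\le Cf(|H|)/f(|J|)$ for every interval $H$. The largest mass of one of these intervals of rank $j'$ is $o(f(1/q_{j'}))$ as $j'\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{mono} and Lemma~\ref{lem:K}, both $P=P_b$ and $P=P_c$ satisfy
\begin{equation}\label{G}
\frac{r}{P(l,h)}\ll\frac{f(r)}{q_lf(1/q_l)}\qquad(l\text{ large},\ h>l,\ r\le1/q_{h-1}).
\end{equation}

\emph{Step 1: counting.} For large $k$, call $i\in\mathcal I_k$ \emph{good} if its cell $B(i\theta,\eta_{k-1}/2)$ lies in $J$ and misses $B_n(b)$ for all $n\ne i$ with $q_j/2\le n<q_k$. We claim that there are $\gg q_k|J|P_b(j,k)$ good indices.

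By Lemma~\ref{lem:K}, the set $J\cap K_b(j,k-22)$ contains non-overlapping intervals $I$ of rank $k-22$ with total length $\gg|J|P_b(j,k)$. Cutting $\mathcal I_k$ into runs of $q_{k-6}$ integers, we find $\gg q_k|I|$ points $i\theta$, $i\in\mathcal I_k$, in the middle half of each $I$. If such an $i$ is not good, then $E_{k-22}\cup\dots\cup E_{k-1}$ covers a quarter of $B(i\theta,\eta_{k-1})$, because the offending center is at distance at least $\eta_{k-1}$ from $i\theta$. By Lemma~\ref{lem:E} this happens for only $o(q_k|I|)$ indices. The claim follows.

\emph{Step 2: a measure on the intervals $R_n$.} By \eqref{div} we can choose finitely many large levels $k$, all congruent modulo $5$, and numbers $s_k>0$ at most a small constant times $S_k^*(b)$, with
$$\sum_ks_kP_b(j,k)=f(|J|)/|J|.$$
For each good index of each chosen level, scale the measure of Lemma~\ref{lem:cell} down to mass $s_k/q_k$. Let $\nu_0$ be the sum of these measures. By Step 1, $\nu_0(J)\gg f(|J|)$.

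We show that $\nu_0(H)\ll f(|H|)$ for intervals $H\subset J$. By goodness, the support of level $k$ is at distance at least $\eta_{k-1}/4>1/(8q_k)$ from the supports of all lower levels. So at most one level with $|H|<1/(8q_k)$ meets $H$. It does so in a single cell and contributes at most $f(|H|)$.

Let $h>j$ be the least index with $|H|\ge1/(8q_h)$. At least half of each good cell of a level $k\ge h$ lies in $K_b(h,k)$. By Lemma~\ref{lem:K}(ii), applied to the concentric interval $17H$, the number of such cells meeting $H$ is $\ll q_k|H|P_b(h,k)$. By Lemma~\ref{lem:K}(iii) and \eqref{G}, these levels contribute
$$\ll|H|\sum_{k\ge h}s_kP_b(h,k)\ll\frac{|H|}{P_b(j,h)}\,\frac{f(|J|)}{|J|}\ll f(|H|).$$

\emph{Step 3: avoiding later balls.} Let $R_n$ be one of the intervals used, and let $l=l(n)$. For large $j'$, Lemmas~\ref{lem:K} and~\ref{lem:shell} provide non-overlapping intervals of rank $j'$ in $R_n\cap K_c(l,j')$, of total length $\gg|R_n|P_c(l,j')$. They lie in $K_c(j,j')$, by goodness, Lemma~\ref{lem:cell}(i) and Lemma~\ref{lem:shell}. Let $\omega_n$ be normalized Lebesgue measure on their union.

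Let $H\subset R_n$. If $|H|\ge1/q_l$, then $\omega_n(H)\ll|H|/|R_n|$ by Lemma~\ref{lem:K}(ii). Otherwise let $h>l$ be the least index with $|H|\ge1/q_h$. Then $\omega_n(H)\ll|H|/(|R_n|P_c(l,h))$, by Lemma~\ref{lem:K}(ii),(iii) if $h\le j'$ and trivially if $h>j'$. Using \eqref{G} and $|R_n|\gg1/q_l$, we get $\omega_n(H)\ll f(|H|)/f(|R_n|)$ in all cases.

Put $\nu=\nu_0(J)^{-1}\sum_n\nu_0(R_n)\omega_n$. An interval $H$ cuts at most two of the $R_n$, and $\nu_0(R_n)\ll f(|R_n|)$. Hence $\nu(H)\ll f(|H|)/f(|J|)$. Finally, $\nu_0$ does not depend on $j'$. So an interval of rank $j'$ has mass $O(1/(q_{j'}P_{j'}(c)))$, which is $o(f(1/q_{j'}))$ by \eqref{mono}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Note that \eqref{mono} implies $f(r)/r\to\infty$ as $r\to0$.

\emph{Case (i): $\alpha=1$.} Fix $\eps>0$ and a sequence $c_i\uparrow1$. We construct ranks $j_i\uparrow\infty$ and probability measures $\mu_i$, each carried by finitely many non-overlapping intervals $J$ of rank $j_i$, such that
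$$2C(c_i)\mu_i(J)\le2^{-i}\eps f(|J|).$$
Start with $\mu_1=\lambda$ and $j_1$ large. Given $\mu_i$, apply Proposition~\ref{prop:step} with $c=c_i$ to each $J$, obtaining $\nu_J$, and put $\mu_{i+1}=\sum_J\mu_i(J)\nu_J$. Here $j'=j_{i+1}$ is taken so large that the displayed condition holds again and the proposition applies with $c_{i+1}$.

An interval $H$ cuts at most two of the $J$, so $\mu_{i+1}(H)\le\mu_i(H)+2^{-i}\eps f(|H|)$. A weak limit $\mu$ therefore satisfies $\mu(H)\le|H|+\eps f(|H|)\le2\eps f(|H|)$ for all short open intervals. Every point of its support lies in infinitely many $B_n$ and in all the sets $K_{c_i}(j_i,j_{i+1})$, and so belongs to $E_\varphi(\theta,1)$. By the mass distribution principle $\HH^f(E_\varphi(\theta,1))\ge1/(2\eps)$, and $\eps$ is arbitrary.

\emph{Case (ii): $0<\alpha<1$.} Replacing $\varphi$ by $\alpha\varphi$ turns $P_k(c)$ into $P_k(c\alpha)$, and $S_k(f,c)$ into a quantity at least $\alpha S_k(f,c\alpha)$. Since $E_{\alpha\varphi}(\theta,1)\subset E_\varphi(\theta,\alpha)$, Case (i) applies.

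\emph{Case (iii): $\alpha=0$.} If \eqref{FK} diverges, it diverges for every positive multiple of $\varphi$, and $E_\varphi(\theta,0)$ has full Lebesgue measure. Suppose that it converges. Choose $1\ge\delta_k\downarrow0$ with $\sum\delta_kS_k(f,0)=\infty$, and put
$$\tilde\varphi(n)=\delta_k\min\{\varphi(n),\eta_k/2\}\qquad(q_k\le n<q_{k+1}).$$
We mark the quantities attached to $\tilde\varphi$ with a tilde. Then $E_{\tilde\varphi}(\theta)\subset E_\varphi(\theta,0)$, $\tilde P_k\asymp1$, $\tilde n_k(c)=q_k$, and $\tilde\rho_k\ge\delta_k\rho_k$ for large $k$. Let $M$ attain $\tilde S_k(f,c)$, and test $S_k(f,0)$ with $M'=\max\{M,n_k(1)\}$. If $M'>M$, then
$$\delta_kq_kf\Big(\frac{M'-M}{q_k}\eta_k\Big)\le\delta_k(M'-M+q_k)f(\eta_k)\le2\sum_{n=M+1}^{M'}f(\tilde\varphi(n))+2q_kf(\tilde\rho_k).$$
By subadditivity $\delta_kS_k(f,0)\ll\tilde S_k^*(c)$. So $\tilde\varphi$ satisfies \eqref{div}, and Case (i) applies to it.
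\end{proof}

\begin{proof}[Proof of \textup{(a)}]
For large $k$, every argument of $f$ in the definition of $S_k$ is at most $2/q_k$. Hence
\begin{equation}\label{ss}
S_k(r^s,c)\ge(q_k/2)^{s'-s}S_k(r^{s'},c)\qquad(0<s<s'<1).
\end{equation}
So the weights $P_k=q_k^{-o(1)}$ do not change the critical exponent of the series, and (a) follows from (b).
\end{proof}

\section{Systems of linear forms}\label{sec:mat}

The idea behind Theorem~\ref{thm2} is to find many points whose approximation constant is large but bounded, and then to divide them by an integer close to that constant.

We may assume that $\HH^f(E_\varphi(A))>0$, which forces $f(r)/r^d\to\infty$. In this section $\lambda$ is Lebesgue measure on $\T^d$, and implied constants depend only on $d$ and $m$ unless indicated. Put
$$U(r,Q)=\bigcup_{|q|\le Q}B(Aq,r),\qquad W(c,T)=\bigcup_{N\ge T}U(c\varphi(N),cN).$$
Then $\bigcap_TW(c,T)=E_{\varphi_c}(A)\cup A\Z^m$, so $\lambda(W(1,T))\to0$ as $T\to\infty$.

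Given $y=Aq+z$ and $h\in\N$, write $q=hq'+g$ with $|q'|\le|q|/h$ and $|g|<h$. Then
\begin{equation}\label{root}
y=hx+Ag,\qquad x=Aq'+z/h.
\end{equation}
In particular $W(h,T)\subset\bigcup_{|g|<h}(hW(1,T)+Ag)$, so $\lambda(W(h,T))\to0$ for every $h$.

The second moment estimate in the next proof is a local form of one due to Kim and Neckrasov \cite{KN1}, obtained here by a different argument.

\begin{lemma}\label{lem:grow}
There is an integer $L=L(d,m)\ge2$ with the following property. If $M\in\N$ and $T$ is large in terms of $M$, then every $y\in W(M,T)$ is the center of a ball in which $W(10LM,T)\setminus W(M,T)$ has relative measure at least $1/L$.
\end{lemma}

\begin{proof}
Let $\rho\le1/2$ be the largest radius for which $W(M,T)$ has relative measure $1/L$ in $B(y,\rho)$. For large $T$ it exists and is uniformly small, and the relative measure in $B(y,3\rho)$ is less than $1/L$. It suffices to show that $W(10LM,T)$ has relative measure $\gg1$ in $B(y,3\rho)$, with a constant independent of $L$.

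Round both entries of the pairs $(M\varphi(N),MN)$, $N\ge T$, up to powers of $2$, and keep the maximal pairs $(r_i,Q_i)$ for the product order. They can be numbered so that $r_{i+1}\le r_i/2$ and $Q_{i+1}\ge2Q_i$. The sets $U(r_i,Q_i)$ cover $W(M,T)$, and $U(tr_i,tQ_i)\subset W(2tM,T)$. From now on we consider only those $i$ for which $U(r_i,Q_i)$ meets $B(y,\rho)$. If one of them has $Lr_i\ge\rho$, then $B(y,3\rho)\subset U(5Lr_i,Q_i)$ and we are done. So assume that $Lr_i<\rho$ for all of them.

Let $B=B(0,\rho)$, and let $p(r,Q)$ be the relative measure of $U(r,Q)$ in $B$. We use two estimates, valid for all $x$, all $r,Q,\rho'>0$ and all $t\ge1$:
\begin{align}
\lambda(U(3r,3Q)\cap B(x,3\rho'))&\ll\lambda(U(r,Q)\cap B(0,\rho')),\label{dbl}\\
p(tr,tQ)&\gg\min\{1,tp(r,Q)\}.\label{gr}
\end{align}
For \eqref{dbl}, consider the points $Aq+z$ of the set on the left. Split the ranges of $q$, $z$ and $Aq+z$ into boundedly many cubes of sides less than $Q$, $r$ and $\rho'$ respectively. Subtracting from each resulting piece one of its own points moves it into the set on the right.

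For \eqref{gr}, note that $\Delta(z)=\min_q\max\{\|Aq-z\|/r,|q|/Q\}$ is continuous, even and subadditive. If $\Delta<t$ on $B$, then $p(tr,tQ)=1$. Otherwise there are $z_u\in B$ with $\Delta(z_u)=3u$ for all integers $0\le u\le t/3$. The sets $z_u+(U(r,Q)\cap B)$ are disjoint and lie in $U(3tr,3tQ)\cap2B$, and \eqref{dbl} applies.

Put $V_i=U(Lr_i,LQ_i)\cap B$, $p_{ij}=p(Lr_i,LQ_j)$ and $p_i=p_{ii}$. By \eqref{dbl} we have $\sum_ip(r_i,Q_i)\gg1/L$. By \eqref{gr} we may therefore restrict to a finite set of indices with $\Sigma=\sum_ip_i\gg1$.

Let $i<j$, $r=Lr_i$ and $v=\lambda(U(Lr_j,LQ_j)\cap B(0,r))$. By \eqref{dbl}, a maximal $2r$-separated set of points $Aq\in2B$ with $|q|\le Q$ has $\asymp p(r,Q)(\rho/r)^d$ elements. For $Q=LQ_i$, the balls of radius $3r$ about these points cover $V_i$, so $\lambda(V_i\cap V_j)\ll p_i(\rho/r)^dv$. For $Q=LQ_j$, translating by these points gives disjoint sets of measure $v$ in $U(Lr_j,2LQ_j)\cap3B$, so $p_{ij}(\rho/r)^dv\ll p_j\lambda(B)$. Hence
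$$\lambda(V_i\cap V_j)\ll\lambda(B)\,p_ip_j/p_{ij}.$$

We claim that $\sum_{i<j}p_ip_j/p_{ij}\ll\Sigma^2+\Sigma$. By \eqref{gr} there is $\kappa\gg1$ such that
\begin{equation}\label{decay}
p_u\ll2^{-\min\{u-i,\,j-u\}}p_{ij}\qquad\text{if }i\le u\le j\text{ and }p_{ij}<\kappa.
\end{equation}
The pairs with $p_{ij}\ge\kappa$ contribute $\ll\Sigma^2$. Among the others, fix $i$ and a power $t$ of $2$, and consider the $j>i$ with $p_j\le p_i$ and $t/2<p_{ij}\le t$. Applying \eqref{decay} with the largest such $j$ gives $\sum_jp_j^{1/2}\ll t^{1/2}$. Thus $\sum_jp_j/p_{ij}\ll(p_i/t)^{1/2}$. Only $t\ge p_i$ occur, so summing over $t$ and $i$ bounds the contribution of these pairs by $O(\Sigma)$. The pairs with $p_i\le p_j$ are treated in the same way, fixing $j$ and using the smallest $i$. This proves the claim.

By the Cauchy--Schwarz inequality, $\lambda(\bigcup V_i)\gg\lambda(B)$. The smallest index provides a point $Aq_0\in B(y,2\rho)$ with $|q_0|\le Q_i$ for all $i$. Then $Aq_0+\bigcup V_i\subset B(y,3\rho)\cap W(4LM,T)$, as required.
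\end{proof}

The \emph{cost} of a family of cubes $I$ is $\sum f(|I|)$, where $|I|$ is the side length. The family \emph{almost covers} a set if it covers it up to a Lebesgue null set. Put $X(c,T)=W(1,T)\setminus W(c,T)$.

\begin{lemma}\label{lem:cover}
Let $0<c<1$ and $\lambda(F)>0$. There is $\eps>0$ such that, for all large $T$, the union $Y$ of any family of cubes of finite cost which almost covers $X(c,T)$ satisfies $\lambda(Y\cap F)\ge\eps$.
\end{lemma}

\begin{proof}
Fix an integer $M$ with $1-4/M>c$. Put $M'=10LM$ and $G=W(M',T)\setminus W(M,T)$.

\emph{Step 1: a family of finite cost which almost covers $G$ has total volume $V\gg1$.} By Vitali's lemma there are disjoint balls $B_u$ as in Lemma~\ref{lem:grow} such that the balls $5B_u$ cover $W(M,T)$. If $B_u$ meets a larger cube $I$ of the family, then $5B_u\subset7I$. For every other $u$,
$$f(|B_u|)\le L\sum_If(|I|)\frac{\lambda(I\cap B_u)}{\lambda(I)}.$$
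So the cubes $7I$ and the remaining balls $5B_u$ have finite cost and total volume $\ll V$. They cover every point of $W(M,T)$, which contains $E_\varphi(A)+A\Z^m$.

Suppose that $V$ is small, and take a grid of small mesh $\delta$. The members of this cover which are larger than $\delta$ meet at most half of the grid cubes. The other members have total cost $o(1)$ as $\delta\to0$. Hence, inside some grid cube, $E_\varphi(A)+A\Z^m$ is covered at cost $o(\delta^d)$. Every cube of side $\delta/2$ can be translated into this grid cube by an element of $A\Z^m$. It follows that $\HH^f(E_\varphi(A))=0$, a contradiction.

\emph{Step 2: division.} Let
$$\Phi(y)=\inf_{N\ge T}\ \min_q\ \max\{\|Aq-y\|/\varphi(N),\ |q|/N\},$$
so that $\{\Phi<t\}\subset W(t,T)\subset\{\Phi\le t\}$. For $y\in G$ put $h=\lceil\Phi(y)\rceil+2\in[M,M'+2]$. We can write $y=Aq+z$ with $|z|\le(h-1)\varphi(N)$ and $|q|\le(h-1)N$ for some $N\ge T$. The point $x$ in \eqref{root} then has $\Phi(x)\le1-1/h$. On the other hand $y=hx+Ag$ gives $h-3<\Phi(y)\le h\Phi(x)+h/T$. So for $T\ge M$ the point $x$ lies in
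$$X'=\{1-4/M\le\Phi\le1-1/(M'+2)\}.$$
Thus $G$ is covered by the sets $hX'+Ag$ with $|g|<h\le M'+2$. By Step 1, every family of finite cost which almost covers $X'$ has total volume at least some $\eps'>0$ independent of $T$.

\emph{Step 3: translation.} As $A\Z^m$ is dense, there is a finite set $\Gamma\subset\Z^m$ with $\lambda(F+A\Gamma)>1-\eps'/2$. Translation by $Ag$ changes $\Phi$ by at most $|g|/T$. So for large $T$ we have $X'-A\Gamma\subset X(c,T)$, and almost all of $X'$ lies in $Y'=\bigcap_{g\in\Gamma}(Y+Ag)$.

Each $Y+Ag$ is contained in a union of dyadic cubes of finite cost whose measure is larger by as little as we like. To see this, approximate finitely many cubes closely and replace each of the others by $2^d$ dyadic cubes of comparable size. A finite intersection of such unions is a union of disjoint dyadic cubes of finite cost. Hence $\lambda(Y')\ge\eps'$, and so $\lambda(Y\cap F)\ge\eps'/(2\#\Gamma)$.
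\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We use a net content, as in Falconer's work on large intersections \cite{Fa}. Let $\mathcal M(Z)$ be the infimum of the costs of dyadic families which almost cover $Z$. Then $\mathcal M(I)=f(|I|)$ for a dyadic cube $I$.

Families of bounded cost have a compactness property. Given dyadic families of cost at most $a'$ with unions $Y_u$, there is one of cost at most $a'$, with union $Y$, such that $\lambda(Y_u\setminus Y)\to0$ along a subsequence. Indeed, pass to a subsequence along which each dyadic cube is eventually used or eventually unused, and note that the cubes of side at most $\delta$ have total volume at most $a'\delta^d/f(\delta)$. In particular, an inequality $\mathcal M(Z)>a$ survives the removal from $Z$ of any set of sufficiently small measure.

Fix a small closed dyadic cube $C_0$, let $a=f(|C_0|)/2$, and let $c_i\uparrow1$. We construct $T_i\uparrow\infty$ and finite unions of closed dyadic cubes $C_i\subset C_{i-1}\cap W(1,T_i)$ such that the compact sets
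$$F_i=C_i\setminus\bigcup_{1\le u\le i}W(c_u,T_u)$$
satisfy $\mathcal M(F_i)>a$. Suppose that $F_i$ is given. We claim that $\mathcal M(F_i\cap X(c_{i+1},T))>a$ for all large $T$.

If not, take $a<a'<\mathcal M(F_i)$. Along a sequence of $T$, the sets $F_i\cap X(c_{i+1},T)$ are almost covered by dyadic families of cost at most $a'$, with unions $Y_T$. By compactness we may assume that $\lambda(Y_T\setminus Y)\to0$, where $Y$ has cost at most $a'$. Then $F=F_i\setminus Y$ has positive measure and $\lambda(Y_T\cap F)\to0$. Let $Z_T\supset F_i$ be obtained from $C_i$ by removing only the sets $U(c_u\varphi(N),c_uN)$ with $u\le i$ and $T_u\le N<T$. Its boundary is null, and $Z_T\cap X(c_{i+1},T)\subset F_i$. Add to $Y_T$ finitely many cubes which cover the complement of $Z_T$ and meet $Z_T$ in measure less than $1/T$. The result almost covers $X(c_{i+1},T)$, in contradiction with Lemma~\ref{lem:cover}. This proves the claim.

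Now choose $T_{i+1}$ large, and let $C_{i+1}$ fill $C_i\cap W(1,T_{i+1})$ up to a sufficiently small measure. This completes the construction.

The set $\bigcap F_i$ lies in $X_\varphi(A)\cap C_0$, and every open cover of it covers some $F_i$. Hence $\HH^f(X_\varphi(A)\cap C_0)\gg f(|C_0|)$. Summing over $\gg r^{-d}$ disjoint cubes of side $r$ and letting $r\to0$, we get $\HH^f(X_\varphi(A))=\infty$.
\end{proof}

\section{The dimension of the level sets}\label{sec:spec}

We return to rotations, and first check that the known formula is contained in Theorem~\ref{thm}.

\begin{corollary}[Kim, Rams and Wang \cite{KRW}]
For all $\theta$ and $\varphi$, the dimension of $E_\varphi(\theta)$ is the critical exponent of \eqref{KRW}.
\end{corollary}

\begin{proof}
If $\sigma_k\to0$, take $\alpha=0$ and recall that the upper bound with $c=0$ was proved for the whole of $E_\varphi(\theta)$. Otherwise $E_\varphi(\theta)$ has full measure, and \eqref{KRW} fails for every $s<1$ because $S_k(r^s,0)\ge\sigma_k$ for large $k$.
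\end{proof}

The next proofs use the following observation. If $4n_k(c)\le N<q_{k+1}$ and $\varphi(N)\gg\eta_k$, then
\begin{equation}\label{low}
S_k(f,c)\gg q_kf(N\eta_k/q_k).
\end{equation}
Indeed, for $M\ge N/2$ the first term in $S_k$ is this large, and for $M<N/2$ the sum is $\gg Nf(\eta_k)\ge q_kf(N\eta_k/q_k)$. Put $w=\limsup_k\log q_{k+1}/\log q_k$.

\begin{corollary}\label{cor:drop}
Suppose that $\sigma_k\to0$, and that $\varphi(2n)\gg\varphi(n)$ or $w=1$. Then $\hdim E_\varphi(\theta,\alpha)=\hdim E_\varphi(\theta)$ for all $\alpha$. Conversely, if $w>1$, there is a non-increasing $\varphi$ with $\sum\varphi(n)<\infty$ such that
$$\hdim E_\varphi(\theta)=1,\qquad\hdim E_\varphi(\theta,1)=1/w.$$
\end{corollary}

\begin{proof}
If $n_k(c)=q_k$, then $S_k(f,c)=S_k(f,0)$. Otherwise $\varphi(n_k(c))>\eta_k/2$, so $n_k(c)=o(q_{k+1})$ by Lemma~\ref{lem:E}, and
$$S_k(f,0)\le S_k(f,c)+q_kf(n_k(c)\eta_k/q_k).$$
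If $\varphi(2n)\gg\varphi(n)$, the last term is $\ll S_k(f,c)$, by \eqref{low} with $N=4n_k(c)$. In any case it is at most $2q_{k+1}f(\varphi(q_k))\le2(q_{k+1}/q_k)S_k(f,c)$. For $w=1$ this factor is $q_k^{o(1)}$, which is harmless by \eqref{ss}.

For the converse, choose a rapidly increasing sequence $k_j$ along which $\log q_{k+1}/\log q_k\to w$. Put $N_j=\lfloor q_{k_j+1}/j^2\rfloor$, and let $\varphi(n)=\eta_{k_j}$ for $N_{j-1}<n\le N_j$. Then $\sum\varphi(n)<\infty$. By \eqref{low}, $S_{k_j}(r^s,0)\gg q_{k_j}^{1-s}j^{-2}\to\infty$ for $s<1$. For $1/2<c<1$ and large $j$ we have $n_{k_j}(c)=N_j$. Taking $M=n_k(c)$ in every block, we see that $\sum_kS_k(r^s,c)$ converges exactly when $\sum_jq_{k_j}\eta_{k_j}^s$ does. The critical exponent of this series is $1/w$.
\end{proof}

For example, if $\varphi(n)=n^{-\gamma}$ with $\gamma>1$, then every $E_\varphi(\theta,\alpha)$ has dimension $1/\gamma$, whatever $\theta$ is. The converse part shows that $\varphi_c$ cannot be replaced by $c\varphi$ in Theorem~\ref{thm2}, since for $A=(\theta)$ the resulting set lies in $E_\varphi(\theta,1)\cup-E_\varphi(\theta,1)$.

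By Theorem~\ref{thm}(a), the dimension is non-increasing and left-continuous in $\alpha$. There is no other restriction.

\begin{corollary}
Let $D:[0,1]\to[0,1]$ be non-increasing and left-continuous. There are $\theta$ and a non-increasing $\varphi$ with $\sum\varphi(n)<\infty$ such that $\hdim E_\varphi(\theta,\alpha)=D(\alpha)$ for all $0\le\alpha\le1$.
\end{corollary}

\begin{proof}
If $D(0)=0$, take $\varphi(n)=2^{-n}$. Otherwise let $(\beta_k,s_k)$ run infinitely often through each rational pair with $0\le\beta\le1$ and $0<s<D(\beta)$. Put $\alpha_k=\max\{\beta_k,1/k\}$ and
$$N_k=\lfloor q_{k+1}q_k^{1-1/s_k}\rfloor,\qquad\varphi(n)=\frac{\eta_k}{2\alpha_k}\quad(N_{k-1}<n\le N_k).$$
Choose the partial quotients of $\theta$ to grow so fast that $4q_k\le N_k<q_{k+1}$, that $\varphi(q_{k+1})\le\eta_k/2$, and that $\sum_kN_k\eta_k/\alpha_k$ and $\sum_kq_k\varphi(q_k)^s$ converge for every $s>0$.

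If $c>\alpha_k$, then $n_k(c)=N_k$, and such $k$ contribute a convergent series to $\sum_kS_k(r^s,c)$. If $c\le\alpha_k$, then $n_k(c)=q_k$. By \eqref{low} and the choice $M=N_k$, the term $S_k(r^s,c)$ is then comparable to $q_k^{1-s/s_k}$, up to a summable error. So the critical exponent is $\sup\{D(\beta):\beta\in\mathbb Q\cap[c,1]\}$. Theorem~\ref{thm}(a) and left-continuity give the result.
\end{proof}

Finally, the hypothesis of Theorem~\ref{thm} cannot be removed, even for regular functions.

\begin{example}\label{ex}
Suppose that $\varphi(2n)\gg\varphi(n)$ and that $\sigma_k\not\to0$. Since $\sigma_k\le\delta+q_{k+1}\varphi(\lceil\delta q_{k+1}\rceil)$ for every $\delta>0$, we have $\limsup q_k\varphi(2q_k)>0$. After multiplying $\varphi$ by a constant, $\varphi(2q_k)\ge2/q_k$ for infinitely many $k$. Every $y$ lies within $1/q_k$ of some $n\theta$ with $q_k\le n<2q_k$, so $E_\varphi(\theta,1)$ is empty. But $S_k(r^s,c)\ge q_k\varphi(q_k)^s$ is unbounded for every $s<1$, and the formula in Theorem~\ref{thm}(a) would give dimension $1$.
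\end{example}

\end{document}
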